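# Localized Five-Branes, Flavours and Non-Kähler Metrics on the Resolved Conifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct supersymmetric type IIB backgrounds in which $N_c$ D5-branes wrap the two-cycle of a non-Kähler resolved conifold as an exact delta-function source. Without assuming any symmetry, we show that such a background needs $N_f\ge N_c$ flavour five-branes. Conversely, we prove that a solution exists for every even $N_f\ge4$ and every $0<N_c<N_f$, with neither colours nor flavours smeared. It is smooth away from the branes, and the flop acts on it as $N_c\to N_f-N_c$. The construction extends to every toric Calabi–Yau threefold.

## 1. Introduction

D5-branes wrapped on the two-cycle of the resolved conifold are the starting point of the geometric transition [1]. The other side of the transition, a deformed conifold with flux, has smooth supergravity descriptions [2]. The side with the branes has been harder. There one needs a supersymmetric background on the resolved conifold itself, with a delta function on the two-cycle in its Bianchi identity.

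### 1.1 Wrapped branes and supersymmetric solutions

The solution built on the Calabi–Yau metric is not supersymmetric [3]. Chen, Dasgupta, Franche, Katz and Tatar [4] proposed using a non-Kähler metric with an $SU(3)$ structure instead, and generated the fluxes by the dualities of Maldacena and Martelli [5]. They left the warp factors undetermined and did not solve the Bianchi identity for a prescribed source. Explicit warp factors were later given in [6], with delocalized sources.

The solutions with $SU(2)\times SU(2)$ symmetry are now well understood. The smooth family on the deformed conifold, studied numerically in [5], was constructed rigorously by Foscolo and Garcia-Fernandez [7] and by Podestà and Raffero [8]. It is also shown in [7] that the invariant non-Kähler solutions on the resolved conifold cannot extend smoothly over the two-cycle. The ones constructed there live outside a singular hypersurface. Flavour five-branes were added by Casero, Núñez and Paredes [9], but they are smeared, as in the later work [10]. To our knowledge, no solution on the resolved conifold with localized colour branes was known.

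In the NS frame, the conditions on the $SU(3)$ structure $(J,\Omega)$ and the dilaton $\Phi$ are [11, 7]

$$d(e^{-2\Phi}\Omega)=0,\qquad d(e^{-2\Phi}J\wedge J)=0,\qquad dd^cJ=-4\pi^2\alpha'\,\Xi. \tag{1.1}$$

Here $d^c=i(\bar\partial-\partial)$, the flux is $H=-d^cJ$, and $\Xi$ is the current of the branes. The first two equations are imposed away from the branes. Let $C$ be the two-cycle of the resolved conifold. We prove three results.

**Result A.** *Let $J$ be a positive $(1,1)$-current near $C$ that obeys the last equation of (1.1) with $\Xi=N_c[C]+\Gamma$, where $\Gamma$ is closed and positive. Let $N_f$ be the Lelong number, at the node, of the image of $\Gamma$ in the singular conifold. Then $N_f\ge N_c$.*

If $\Gamma$ consists of smooth curves that meet $C$ without tangency, $N_f$ counts the intersections with multiplicity. Taking $\Gamma=0$ shows that, for the complex structure of the resolved conifold, no warp factors in [4] make the colour branes the only source.

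**Result B.** *Let $X$ be a smooth toric Calabi–Yau threefold whose toric diagram is a polygon with lattice points $w_a$. Let $q$ be any positive definite quadratic form on $\mathbb R^2$, and put $N_{ab}=q(w_a-w_b)/\alpha'$. Then (1.1) has a solution with $\Xi=\sum N_{ab}[C_{ab}]$, summed over all toric curves, with the following properties.*

1. *The metric is smooth and positive definite away from the toric curves. It does not depend on the triangulation of the diagram.*
2. *$\Phi\ge0$. Let $z$ be the monomial vanishing once on every toric divisor. As $|z|\to\infty$, the solution approaches flat $\mathbb R^4\times T^2$ with $\Phi=0$, with uniform error $O(1/|z|)$.*
3. *If $N_{ar}+N_{br}>N_{ab}$ for all $r\ne a,b$, then near $C_{ab}$ the solution converges to the throat of $N_{ab}$ flat five-branes, in the sense of section 4.6.*

**Result C.** *For every even $N_f\ge4$ and every $0<N_c<N_f$, the resolved conifold carries such a solution with $N_c$ branes on $C$ and $N_f$ branes on its non-compact toric curves. The same fields solve (1.1) on the flopped conifold with $N_f-N_c$ colour branes.*

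Thus the bound in Result A cannot be improved as a bound on the ratio $N_f/N_c$.

### 1.2 Organisation of the paper

Section 2 reduces (1.1) to one scalar equation. Section 3 proves Result A. Sections 4.1 to 4.6 prove Result B, and section 4.7 gives the type IIB background and Result C. The barrier computations are in **Appendix A**, and the proof of smoothness at the toric divisors is in **Appendix B**.

## 2. Mathematical constructions and $SU(3)$ structures

### 2.1 Toric threefolds

Let $w_1,\dots,w_n$ be the lattice points of a convex lattice polygon with a unimodular triangulation. The fan of $X$ has rays $v_a=(1,w_a)$. Each point gives a divisor $D_a$, and each edge gives a curve $C_{ab}=D_a\cap D_b$.

On the open torus we use logarithmic coordinates $\zeta^0=t+i\theta^0$ and $\zeta^j=y^j+i\theta^j$, $j=1,2$. We write

$$x=(t,y),\qquad z=e^{\zeta^0},\qquad \rho=|z|=e^t,\qquad \Omega_{\rm hol}=dz\wedge d\zeta^1\wedge d\zeta^2 .$$

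The functions $z$ and $e^{\zeta^j-w_a^j\zeta^0}$ define a chart $\mathbb C\times(\mathbb C^*)^2$ in which $D_a$ is $z=0$. So $D_a$ is reached as $t\to-\infty$ with $y_a=y-tw_a$ fixed. These charts cover the complement $X^\circ$ of the toric curves, which is independent of the triangulation.

From now on, lengths, dot products, $\nabla$ and $\Delta$ in the $y$-plane refer to $q$. We use $q$-orthonormal coordinates $y^j$.

### 2.2 An $SU(3)$ structure from one function

For a function $\phi(t,y)$ define

$$S=|dy|^2+2\,dt\,d\phi=|dy+\nabla\phi\,dt|^2+G\,dt^2,\qquad G=2\phi_t-|\nabla\phi|^2. \tag{2.1}$$

When $G>0$ this is a metric on $\mathbb R^3$, with

$$\det S=G,\qquad S^{-1}=G^{-1}Y\otimes Y+\sum_j\partial_j\otimes\partial_j,\qquad Y=\partial_t-\nabla\phi\cdot\nabla .$$

The Hermitian metric $g=S_{ik}(dx^idx^k+d\theta^id\theta^k)$ has

$$J=\sum_j dy^j\wedge d\theta^j+dt\wedge d^c\phi+d\phi\wedge d\theta^0,\qquad H=d\theta^0\wedge dd^c\phi. \tag{2.2}$$

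Hence $dH=0$ on the open torus for any $\phi$. Setting $\Omega=e^{2\Phi}\Omega_{\rm hol}$ solves the first equation of (1.1), and the normalisation of $\Omega$ fixes

$$e^{4\Phi}=E\equiv G/\rho^2. \tag{2.3}$$

The second equation of (1.1) reads $\partial_i(e^t\sqrt G\,S^{ik})=0$. Let $\phi_{YY}$ be the Hessian of $\phi$ evaluated on $Y$. Since $\partial_jG=2Y(\phi_j)$, the $y^j$ component of this equation is $-\phi_j$ times the $t$ component. Since $Y(G)=2\phi_{YY}$, the $t$ component is

$$\mathcal M[\phi]\equiv\phi_{YY}+G(\Delta\phi-1)=0 . \tag{2.4}$$

Equivalently $\Delta_S\phi=1$, where $\Delta_S=S^{ik}\partial_i\partial_k$. The equation is elliptic where $G>0$, and a *solution* will always mean one with $G>0$. It is invariant under translations and under the scaling $(y,\phi)\to(ky,k^2\phi)$.

Choose any constants $c_a$ and put

$$L_a=\tfrac12|w_a|^2t-w_a\cdot y+c_a,\qquad \ell_a=\phi-L_a .$$

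Then $S=|dy_a|^2+2\,dt\,d\ell_a$, so $\ell_a(t,y_a)$ also solves (2.4), with the same $G$. The solution $\ell_a=\rho^2/4$ is the flat metric on the chart of $D_a$. We therefore look for one function $\phi$ that approaches $L_a$ at $D_a$ for every $a$.

Geometrically, the graph of $\phi$ is a spacelike translating soliton of mean curvature flow in $\mathbb R^{3,1}$ with null velocity. Entire solitons with timelike velocity were constructed in [12], and we borrow from that work the idea of exhausting by Dirichlet problems between barriers. Examples with null velocity in $\mathbb R^{2,1}$ appear in [13].

## 3. A bound on the number of colours

We prove Result A by a variant of the Lelong–Jensen argument [14, Ch. III]. We absorb the factor $4\pi^2\alpha'$ into $J$.

Let $\mathsf p$ be the blow-down to the conifold in $\mathbb C^4$, and let $u=\frac1{2\pi}\log|\mathsf p|$. Away from $C$,

$$dd^cu=\omega_1+\omega_2,\qquad \omega_i\ge0,\qquad \omega_1^2=\omega_2^2=0 ,$$

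where $\omega_i$ are the unit-area Fubini–Study forms of the two $\mathbf P^1$'s. The form $\omega_1$ is smooth across $C$, and $\int_C\omega_1=1$. Pushing forward by $u$ gives three positive measures on a half-line $(-\infty,s_0)$:

$$m_i=u_*(J\wedge du\wedge d^cu\wedge\omega_i),\qquad m_0=u_*(J\wedge\omega_1\wedge\omega_2).$$

By the Lelong–Jensen formula, $u_*(\Gamma\wedge du\wedge d^cu)=\nu(s)\,ds$, where $\nu(s)\to N_f$ as $s\to-\infty$.

Take a test function $\psi\ge0$ on the half-line with $\int\psi=1$, and let $\chi(s)=\int_s^\infty\psi$. The form $\chi(u)\omega_1$ is smooth and compactly supported, and it equals $\omega_1$ near $C$. Pairing it with the Bianchi identity gives

$$\int\psi'\,dm_1+\int\psi\,dm_0=N_c+\int\chi\,\Gamma\wedge\omega_1\ \ge N_c. \tag{3.1}$$

Next we use

$$dd^c(\psi\,du\wedge d^cu)=-\psi'\,du\wedge d^cu\wedge(\omega_1+\omega_2)-2\psi\,\omega_1\wedge\omega_2 .$$

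Pairing $\psi\,du\wedge d^cu$ with the Bianchi identity gives

$$\int\psi'\,(dm_1+dm_2)+2\int\psi\,dm_0=\int\psi\,\nu\,ds. \tag{3.2}$$

Subtracting (3.1) and using $m_0\ge0$, we get $-\int\psi'\,dm_2\ge N_c-\int\psi\nu\,ds$.

Now translate the test function. The function $F(\tau)=\int\psi(s-\tau)\,dm_2(s)$ is non-negative, and we have shown that

$$\liminf_{\tau\to-\infty}F'(\tau)\ge N_c-N_f .$$

If $N_c>N_f$, then $F$ becomes negative as $\tau\to-\infty$, which is impossible. This proves Result A.

Physically, $F$ is the averaged area of the wrapped cycle at a given scale. With too few flavours it runs to zero before the branes are reached.

## 4. Analysis of the global solution

### 4.1 Barriers

Let $d_-$ and $d_+$ be the smallest and largest distances between distinct points $w_a$. Define $\Lambda_\sigma=\sigma\log\sum_ae^{L_a/\sigma}$, which increases with $\sigma$, and

$$\phi_-=\Lambda_{\sigma_0}+\tfrac14\rho^2,\qquad \phi_+=\Lambda_{A(1+\rho)}+\tfrac14\rho^2+B\rho , \tag{4.1}$$

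where $\sigma_0=d_-^2/32$, $A=4d_+^2$ and $B=4nA+1$. Clearly $\phi_-<\phi_+$. In **Appendix A** we show that both functions have $G\ge\rho^2$, and that

$$\mathcal M[\phi_-]\ge0,\qquad \mathcal M[\phi_+]<0. \tag{4.2}$$

### 4.2 An interior estimate

Differentiating $\Delta_S\phi=1$ shows that each first derivative $U$ of a solution obeys

$$\Delta_SU=\langle d\log G,dU\rangle_S. \tag{4.3}$$

Put $W=|d\phi|_S^2=\phi_t^2/G$. Applying (4.3) to $\phi_t$ and $\phi_j$ gives

$$\Delta_S\log G=-\frac2G\sum_j|d\phi_j|_S^2\le0,\qquad \Delta_S\log W=\frac2G\sum_j\big|\phi_j\,d\log\phi_t-d\phi_j\big|_S^2\ge0. \tag{4.4}$$

These are instances of the Bochner formulas for pluriclosed metrics used in [15]. They imply the following.

**Interior estimate.** *If a solution on the unit ball has $|\phi|\le M$ and $G\ge1/M$, then each of its derivatives is bounded on the half ball in terms of $M$.*

To see this, note that $|\nabla\phi|^2<2\phi_t\le4W$. Also

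$${\rm tr}\,S^{-1}=2+(1+|\nabla\phi|^2)/G\le2+M+2\sqrt{MW}.$$

Let $\eta=1-|x|^2$, and consider a maximum of $\log W+(\phi+M)^2+4\log\eta$. Since $\Delta_S(\phi+M)^2\ge2W$, at that point

$$2W\le{\rm const}\cdot(1+\sqrt W)/\eta^2 .$$

So $\eta^4W$ is bounded there, and hence everywhere. On smaller balls the gradient therefore stays in a compact subset of $\{G>0\}$, and the equation is uniformly elliptic. The Hölder gradient estimate and Schauder theory [16, Ch. 13, 6] give the rest.

### 4.3 Existence

Fix $0<\epsilon<1$. The function $\Lambda_{\sigma_0}+\epsilon\rho^2/4$ has positive definite Hessian, because the $w_a$ span the plane affinely. Let $T$ be its tangent affine function at the origin, and set

$$\hat\phi=T+R+\tfrac14(1-\epsilon)\rho^2,\qquad \mathcal O=\{\phi_-<\hat\phi\}.$$

The domain $\mathcal O$ is bounded, smooth and convex. We choose the constant $R$ so large that $\mathcal O$ contains the ball of radius $1/\epsilon$. We have $G[T]>0$, and therefore

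$$G[\hat\phi]>(1-\epsilon)\rho^2,\qquad \mathcal M[\hat\phi]=-G[T]<0 .$$

Since $G$ is a concave function of the gradient, some compact convex set $\mathcal K\subset\{G>0\}$ contains all gradients of $\phi_-$ and $\hat\phi$ on $\overline{\mathcal O}$. Modify the coefficients $S^{ik}$ outside a neighbourhood of $\mathcal K$, so that they are smooth, uniformly elliptic, and equal to $\delta^{ik}$ for large gradient. The modified equation $\Delta_S\phi=1$ has a smooth solution on $\overline{\mathcal O}$ with boundary value $\phi_-$ [16, Ch. 13–15].

By comparison, $\phi_-\le\phi\le\hat\phi$, with equality on $\partial\mathcal O$. At each boundary point, $d\phi$ therefore lies on the segment joining $d\phi_-$ and $d\hat\phi$. Every constant linear combination of first derivatives of $\phi$ obeys the maximum principle. So $d\phi$ stays in the convex hull of its boundary values. This has three consequences.

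- The gradient stays in $\mathcal K$, so $\phi$ solves (2.4) itself. Then (4.2) gives $\phi\le\phi_+$.
- By concavity, $G\ge(1-\epsilon)\rho^2$ on $\partial\mathcal O$. The function $\log G-2t$ obeys the minimum principle by (4.4), so the same bound holds in $\mathcal O$.
- The gradient stays in the closed convex set $\mathcal C={\rm conv}\{dL_a\}+\mathbb R_{\ge0}\,dt$, because $d\phi_-$ and $d\hat\phi$ do.

The interior estimate now lets us take a limit along a sequence $\epsilon\to0$. We obtain a solution on all of $\mathbb R^3$ with

$$\phi_-\le\phi\le\phi_+,\qquad G\ge\rho^2,\qquad d\phi\in\mathcal C. \tag{4.5}$$

In particular $\Phi\ge0$. The triangulation has played no role.

We record what the last condition gives. At each point there are weights $\lambda_a\ge0$ with sum one such that $\nabla\phi=-\sum\lambda_aw_a$ and

$$G\ge\tfrac12\sum_{a,b}\lambda_a\lambda_b|w_a-w_b|^2\ge\tfrac12d_-^2(1-\max_a\lambda_a).$$

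Since $|\nabla\phi+w_a|\le d_+(1-\lambda_a)$, it follows that

$$\min_a|\nabla\ell_a|\le2d_+d_-^{-2}\,G. \tag{4.6}$$

### 4.4 Smoothness at the divisors

In **Appendix B** we deduce from (4.5) and (4.6) that $\ell_a=\rho^2f$ near $D_a$, where $f$ is a smooth function of $(\rho^2,y_a)$. In the chart of $D_a$, with angles $\theta_a=\theta-\theta^0w_a$, equation (2.2) becomes

$$J=\sum_j dy_a^j\wedge d\theta_a^j+4f\rho^2dt\wedge d\theta^0+\rho^2dt\wedge d^cf+df\wedge\rho^2d\theta^0 .$$

The forms $\rho^2dt$, $\rho^2d\theta^0$ and $\rho^2dt\wedge d\theta^0$ are smooth at $z=0$, so $J$ is smooth. Its determinant in this chart is $E\ge1$, so it remains positive definite. By continuity, (1.1) holds without sources on all of $X^\circ$.

### 4.5 The five-brane sources

We use a theorem of Alessandrini and Bassanelli [17]. Suppose a positive current of bidimension $(p,p)$ is defined outside an analytic set of dimension less than $p$, and has $dd^c\le0$. Then it has locally finite mass, and its extension by zero also has $dd^c\le0$.

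Applied to $J$, this shows that $J$ is locally integrable on $X$, and that $-dd^cJ$ is a closed positive current supported on the toric curves. By the support theorem [14, Ch. III], it is a non-negative combination of the $[C_{ab}]$. By Stokes' theorem, each coefficient is the absolute value of the flux of $H$ through a sphere linking the curve.

Such a sphere is swept out by the torus $\vartheta_av_a+\vartheta_bv_b$, $0\le\vartheta_a,\vartheta_b<2\pi$, over a path from $D_a$ to $D_b$. On the sphere, (2.2) gives

$$H=\pm\,d\big[(w_a-w_b)\cdot\nabla\phi\big]\wedge d\vartheta_a\wedge d\vartheta_b .$$

By section 4.4, $\nabla\phi$ runs from $-w_a$ to $-w_b$ along the path. Hence

$$\Big|\int_{S^3}H\Big|=4\pi^2|w_a-w_b|^2=4\pi^2\alpha'N_{ab}. \tag{4.7}$$

The Bianchi identity therefore holds on $X$, with exactly the sources stated in Result B.

### 4.6 The asymptotic region and the throats

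For $\rho\ge1$, (4.5) gives $\phi=\max_aL_a+\rho^2/4+O(\rho)$, uniformly in $y$. Around a point $(t_0,y_0)$ with large $\rho_0=e^{t_0}$, consider the rescaled solution

$$\tilde\phi(\tau,\tilde y)=\rho_0^{-2}\big[\phi(t_0+\tau,y_0+\rho_0\tilde y)-\max_aL_a(t_0,y_0)\big].$$

On the unit ball it equals $e^{2\tau}/4+O(1/\rho_0)$, and it has $G\ge e^{2\tau}$. By the interior estimate, its difference from the flat solution $e^{2\tau}/4$ obeys a uniformly elliptic linear equation with controlled coefficients. So the difference is $O(1/\rho_0)$ with all derivatives. This completes part 2 of Result B.

For part 3, we zoom in on $C_{ab}$ by rescaling its two normal coordinates. That is, we let $s\to\infty$ in

$$\phi_s(x)=\phi\big(x-s(v_a+v_b)\big)-s\,w_a\cdot w_b .$$

This operation leaves $L_a$ and $L_b$ unchanged. It lowers any other $L_r$ by $\frac12s\alpha'(N_{ar}+N_{br}-N_{ab})$, which tends to infinity by hypothesis. Put $\Lambda'_\sigma=\sigma\log(e^{L_a/\sigma}+e^{L_b/\sigma})$. Then (4.5) gives, locally uniformly,

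$$\Lambda'_{\sigma_0}\le\phi_s\le\Lambda'_A+o(1).$$

Appendix A shows that

$$\mathcal M[\Lambda'_\sigma]=(\sigma_*/\sigma-1)V,\qquad \sigma_*=\alpha'N_{ab}/4, \tag{4.8}$$

where $V$ is a positive function of $L_a-L_b$. Any two of the $\Lambda'_\sigma$ differ by a bounded function of $L_a-L_b$ that vanishes at infinity.

Fix $\sigma>\sigma_*$ and $\kappa>0$. Suppose that $\phi_s(x_s)>\Lambda'_\sigma(x_s)+\kappa$ along a sequence $s\to\infty$ with $x_s$ bounded. For small $\epsilon$, and then large $s$, the function $\phi_s-\Lambda'_\sigma-\epsilon|x-x_s|^2$ has a local maximum above $\kappa$. At that point $|x-x_s|=O(\epsilon^{-1/2})$, and $|L_a-L_b|$ is bounded independently of $\epsilon$. Therefore

$$0=\mathcal M[\phi_s]\le\mathcal M[\Lambda'_\sigma]+O(\sqrt\epsilon)<0,$$

a contradiction. The same argument with minima and $\sigma<\sigma_*$ gives the lower bound. So $\phi_s\to\Lambda'_{\sigma_*}$ locally uniformly.

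Savin's theorem [18] upgrades this convergence. It says that a solution of a degenerate elliptic equation, if sufficiently $C^0$-close to a smooth solution near which the equation is smooth and uniformly elliptic, is $C^{2,\alpha}$-close to it on a smaller ball. We apply it to (2.4) with $G$ replaced by $\max(G,0)$. With Schauder theory, the convergence is smooth on compact subsets of the open torus.

To identify the limit, write $x=x_av_a+x_bv_b+(0,y_\perp)$ with $y_\perp$ orthogonal to $w_a-w_b$, and translate so that $c_a=c_b$. Let $z_a$, $z_b$, $\zeta_\perp$ be the local holomorphic coordinates with $|z_a|=e^{x_a}$, $|z_b|=e^{x_b}$ and ${\rm Re}\,\zeta_\perp=y_\perp$. Substituting $\Lambda'_{\sigma_*}$ into (2.1) and (2.3) gives

$$g=|d\zeta_\perp|^2+\alpha'N_{ab}\,\frac{|dz_a|^2+|dz_b|^2}{|z_a|^2+|z_b|^2},\qquad e^{2\Phi}\propto\frac1{|z_a|^2+|z_b|^2}.$$

This is the five-brane throat of [19], which completes the proof of Result B.

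### 4.7 The type IIB background and the flop

Applying the duality chain of [4, 5] with boost parameter $\beta$ gives, up to orientation conventions,

$$ds^2=h^{-1/2}ds^2_{0123}+h^{1/2}e^{-2\Phi}g,\qquad h=1+\cosh^2\!\beta\,(e^{2\Phi}-1),$$

$$F_3=\cosh\beta\,H,\qquad H_3=-\sinh\beta\,d(e^{-2\Phi}J).$$

The dilaton is $-\Phi$, and the five-form is as in [5]. Because $\Phi\ge0$, we have $h\ge1$ for every $\beta$. The background is therefore smooth away from the branes, and its string coupling is bounded above. Rescaling $q$ absorbs the factor $\cosh\beta$ in the D5 charges.

For the resolved conifold, take $w_1,\dots,w_4=(0,0),(1,0),(1,1),(0,1)$. The two-cycle is $C=C_{13}$, and the flop replaces it by $C_{24}$. Choose

$$q(k,l)=\alpha'\big[n_1k^2+(N_c-n_1-n_2)\,kl+n_2l^2\big].$$

The charges are then

$$N_{12}=N_{34}=n_1,\qquad N_{23}=N_{14}=n_2,\qquad N_{13}=N_c,\qquad N_{24}=N_f-N_c,$$

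where $N_f=2n_1+2n_2$ counts the branes on the four non-compact curves. For $n_1,n_2>0$, the form $q$ is positive definite exactly when

$$N_c(N_f-N_c)>(n_1-n_2)^2 .$$

Given an even $N_f\ge4$, choose $|n_1-n_2|\le1$. For $0<N_c<N_f$ the left side is at least $N_f-1\ge3$, so the condition holds. Result C now follows from Result B applied to the two triangulations.

Part 3 of Result B also locates the colour throat. For $N_f>2N_c$ it lies along $C$ and carries $N_c$ units of flux. For $N_c<N_f<2N_c$ it lies along the flopped curve and carries $N_f-N_c$ units.

## 5. Discussions and conclusion

We have shown that localized colour branes on the resolved conifold require $N_f\ge N_c$, and we have constructed them for every rational ratio $N_f/N_c>1$. The threshold agrees with supersymmetric QCD, whose origin of field space is lifted for $N_f<N_c$, and the change of rank under the flop is that of Seiberg duality [20]. The link between flops and Seiberg duality is due to [21], and the duality was studied in smeared backgrounds in [9]. Here a single unsmeared solution carries both descriptions.

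Several questions remain open. Our solutions are asymptotically flat for large $|z|$ rather than conical, and the size of their two-torus is tied to the brane charges. We have not treated $N_f=N_c$, odd $N_f$, or unequal charges on opposite legs. We have not proved uniqueness or completeness of the metric, nor found its local form where several branes meet. The analysis is classical and does not address the type IIA and M-theory steps of the duality cycle in [4].

## Appendix A. The barrier functions

Let $\phi=\Lambda_{\sigma(t)}+P(t)$, and define the weights $\lambda_a=e^{L_a/\sigma}/\sum_be^{L_b/\sigma}$. With means and variances taken in these weights, put

$$\bar w=\sum\lambda_aw_a,\qquad V=\sum\lambda_a|w_a-\bar w|^2,\qquad I=-\sum\lambda_a\log\lambda_a\ge0 .$$

As a function of $(L_a,\sigma)$, $\Lambda$ has first derivatives $\lambda_a$ and $I$. Its second variation is $\sigma^{-1}{\rm Var}(\dot L_a-\dot\sigma\log\lambda_a)$. Hence

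$$\nabla\phi=-\bar w,\qquad \Delta\phi=V/\sigma,\qquad G=V+2I\sigma'+2P'.$$

This gives $G\ge\rho^2$ for both barriers. Using $YL_a=\frac12|w_a-\bar w|^2-\frac12|\bar w|^2$, we find

$$\mathcal M[\phi]=\frac1\sigma{\rm Var}\Big(\tfrac12|w_a-\bar w|^2-\sigma'\log\lambda_a\Big)+I\sigma''+P''+G\Big(\frac V\sigma-1\Big). \tag{A.1}$$

**The lower barrier.** Here $\sigma'=0$ and $P''=2P'$, so (A.1) gives

$$\mathcal M[\phi_-]\ge\frac1{4\sigma_0}\sum\lambda_a|w_a-\bar w|^4-V .$$

The right side is non-negative, because

$$2d_-^2V\le\sum_{a,b}\lambda_a\lambda_b|w_a-w_b|^4\le16\sum\lambda_a|w_a-\bar w|^4 .$$

**The upper barrier.** Here $\sigma'=\sigma''=A\rho$ and $\sigma\ge\max(A,A\rho)$. We have $|w_a-\bar w|\le d_+$ and $\sum\lambda_a\log^2\lambda_a\le n$. So the first term of (A.1) is at most

$$\frac{d_+^2V}{2\sigma}+\frac{2nA^2\rho^2}{\sigma}\le\frac V8+2nA\rho .$$

Also $V/\sigma\le1/4$ and $\rho^2V/\sigma\le\rho/4$. Therefore

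$$\mathcal M[\phi_+]\le\frac V8+2nA\rho+IA\rho+B\rho+\frac\rho4-\frac34(V+2IA\rho+2B\rho)\le-\frac\rho4 .$$

**Two points.** For two points at squared distance $4\sigma_*$, we have $V=4\sigma_*\lambda_a\lambda_b$ and ${\rm Var}(\frac12|w-\bar w|^2)+V^2=\sigma_*V$. With $\sigma$ constant and $P=0$, (A.1) becomes (4.8).

## Appendix B. Smoothness at a toric divisor

We write $\ell=\ell_a$ and $y=y_a$. All constants are locally uniform in $y$. In these coordinates

$$L_b-L_a=\tfrac12|w_b-w_a|^2t-(w_b-w_a)\cdot y+c_b-c_a .$$

So (4.5) gives $\rho^2/4\le\ell\le K\rho^\mu$ for $\rho\le1$, where $\mu=d_-^2/(4A)<1$.

**Step 1: $\ell=O(\rho^2)$.** Translate the point of interest to $y=0$. Let $m(t)=K\rho^\mu$, and choose $\rho_1$ so that $4m\le\mu$ for $\rho\le\rho_1$. Define $k(t)$ by $k'=K_1\rho^2e^{-9m/\mu}$ and $k(-\infty)=0$. Then

$$\mathcal M\big[m|y|^2+k\big]=m|y|^2(\mu^2-2\mu+4m-8m^2)-mk'<0 .$$

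For large $K_1$, this function dominates $\ell$ on the boundary of $\{|y|\le1,\ \rho\le\rho_1\}$. Both tend to zero as $t\to-\infty$. By comparison, $\ell(t,0)\le k\le K_1\rho^2/2$.

**Step 2: derivative bounds.** The rescaled solution

$$\tilde\ell(\tau,\tilde y)=\rho_0^{-2}\,\ell(t_0+\tau,y_0+\rho_0\tilde y)$$

is bounded and has $G\ge e^{2\tau}$. The interior estimate gives $E=O(1)$ and $\nabla\ell=O(\rho)$. For small $\rho$, the minimum in (4.6) is therefore attained at $a$. This improves the bound to $\nabla\ell=O(\rho^2)$.

The $\tilde y$-derivatives of $\tilde\ell$ are thus $O(\rho_0)$. They solve the linear equation (4.3), so all of their derivatives are $O(\rho_0)$ too. With $f=\ell/\rho^2$, this shows that

$$\nabla f,\qquad \nabla f_t,\qquad \rho\,\nabla\nabla f,\qquad \nabla E$$

are bounded. Equation (2.4) can be written $Y\log E=-2\Delta\ell$, and the right side is $O(\rho)$. So $\partial_\rho E$ is bounded as well. Integrating $2\ell_t=\rho^2E+\rho^4|\nabla f|^2$ shows that $f$ extends continuously to $\rho=0$.

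**Step 3: removing the singularity.** Regard $\rho$ as $|\xi|$ with $\xi\in\mathbb R^4$. Substituting $\ell=\rho^2f$ into (2.4) gives

$$\mathcal Af\equiv\Delta_\xi f-2f_j\,\xi\cdot\partial_\xi f_j+|\xi|^2f_jf_l\,f_{jl}+E\,\Delta f=3|\nabla f|^2, \tag{B.1}$$

where $j,l$ are $y$ indices and $E=4f+2\,\xi\cdot\partial_\xi f-|\xi|^2|\nabla f|^2$.

View $\mathcal A$ as a linear operator with its coefficients frozen at $f$. Its symbol is

$$|p_\xi-\xi\,(\nabla f\cdot p_y)|^2+E|p_y|^2 ,$$

so it is uniformly elliptic. By Step 2, its coefficients are Lipschitz across $\xi=0$, and the right side of (B.1) is bounded.

On a small ball in $\mathbb R^6$ centred at a point with $\xi=0$, solve $\mathcal A\hat f=3|\nabla f|^2$ with $\hat f=f$ on the boundary. The solution is continuous and lies in $W^{2,p}_{\rm loc}$ for all finite $p$ [16, Cor. 9.18]. Since $\mathcal A|\xi|^{-2}=0$, the maximum principle gives $|f-\hat f|\le\epsilon|\xi|^{-2}$ for every $\epsilon>0$. Thus $f=\hat f\in C^{1,\gamma}$ for some $\gamma>0$.

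The coefficients and right side of (B.1) are polynomials in $\xi$, $f$ and the first derivatives of $f$. Schauder theory then makes $f$ smooth. Being invariant under rotations of $\xi$, it is a smooth function of $(\rho^2,y)$.

## References

[1] C. Vafa, hep-th/0008142.

[2] I. Klebanov and M. Strassler, hep-th/0007191; J. Maldacena and C. Núñez, hep-th/0008001.

[3] L. Pando Zayas and A. Tseytlin, hep-th/0010088; M. Cvetič, G. Gibbons, H. Lü and C. Pope, hep-th/0012011.

[4] F. Chen, K. Dasgupta, P. Franche, S. Katz and R. Tatar, arXiv:1007.5316.

[5] J. Maldacena and D. Martelli, arXiv:0906.0591.

[6] K. Dasgupta, M. Emelin and E. McDonough, arXiv:1412.3123.

[7] L. Foscolo and M. Garcia-Fernandez, arXiv:2609.28280.

[8] F. Podestà and A. Raffero, arXiv:2609.27979.

[9] R. Casero, C. Núñez and A. Paredes, hep-th/0602027.

[10] J. Gaillard, D. Martelli, C. Núñez and I. Papadimitriou, arXiv:1004.4638; E. Conde, J. Gaillard and A. Ramallo, arXiv:1107.3803.

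[11] A. Strominger, Nucl. Phys. B274 (1986) 253; C. Hull, Phys. Lett. B178 (1986) 357.

[12] Q. Ding, arXiv:1204.1826; J. Spruck and L. Xiao, arXiv:1505.01581.

[13] E. Kocakuşaklı and M. Ortega, arXiv:2004.04974.

[14] J.-P. Demailly, *Complex Analytic and Differential Geometry*.

[15] M. Garcia-Fernandez, J. Jordan and J. Streets, arXiv:2106.13716.

[16] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed.

[17] L. Alessandrini and G. Bassanelli, Forum Math. 5 (1993) 577.

[18] O. Savin, Comm. Partial Differential Equations 32 (2007) 557.

[19] C. Callan, J. Harvey and A. Strominger, Nucl. Phys. B359 (1991) 611.

[20] I. Affleck, M. Dine and N. Seiberg, Nucl. Phys. B241 (1984) 493; N. Seiberg, hep-th/9411149.

[21] F. Cachazo, B. Fiol, K. Intriligator, S. Katz and C. Vafa, hep-th/0110028.
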